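\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Jac}{\mathrm{Jac}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\title[A maximal curve of genus 14]{A maximal curve of genus 14 over a finite field of non-square order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit curve of genus $14$ that attains the Hasse--Weil--Serre upper bound over the field with $2^{35}$ elements. To our knowledge, the largest genus previously reached over a field of non-square order was $12$. The curve comes from Weil descent of a curve of genus $2$, and the proof can be checked by hand. We also show that in genus $10$ the bound is attained over infinitely many prime fields, and that for infinitely many non-square $q$ it is missed by less than $gq^{1/3}$ in genus $g=q^{1/3}-1$.
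\end{abstract}

\maketitle

\section{Introduction}

A smooth, projective, absolutely irreducible curve $X$ of genus $g$ over $\FF_q$ satisfies the Hasse--Weil--Serre bound
\begin{equation}\label{eq:bound}
\#X(\FF_q)\le q+1+g\lfloor 2\sqrt q\rfloor ,
\end{equation}
see \cite{Ser20}. We call $X$ \emph{maximal} over $\FF_q$ when equality holds. Our main result, Theorem~\ref{th:main}, is that the smooth projective model of
\begin{equation}\label{eq:X}
z^8+z^2+z=x^{16}+\frac1{x^8}+\frac1{x+1}
\end{equation}
has genus $14$ and is maximal over $\FF_{2^{35}}$, where it has $34\,364\,928\,547$ points.

When $q$ is allowed to be a square, the Hermitian curves give maximal curves of arbitrarily large genus. For non-square $q$ examples are scarce. Some were found among quotients of Fermat curves by Kawakita \cite{Kaw09}, and among plane sextics of genus $6$ and $10$ by Iezzi, Kawakita and Timpanella \cite{IKT23}. Dose, Lido, Mercuri and Stirpe \cite{DLMS26} proved that two quotients of modular curves, of genus $7$ and $12$, are maximal over $\FF_{11^5}$. Their search was later extended to Shimura curves in \cite{MPSS25}. As far as we know, no maximal curve of genus larger than $12$ over a field of non-square order has appeared before.

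One feature of our example is borrowed from \cite{DLMS26}: over a smaller field the Jacobian is isogenous to a power of an elliptic curve, and this elliptic curve becomes maximal after an extension of degree $5$. For us the smaller field is $\FF_{2^7}$ and the trace of Frobenius is $-7$. The high multiplicity has a different origin. In \cite{DLMS26} it comes from oldforms and from coincidences among Hecke eigenvalues. Here the curve has seven quotients of genus $2$ which are conjugate over $\FF_2$, so that only one of them has to be controlled. This is the Weil descent construction of Gaudry, Hess and Smart \cite{GHS02}, extended to higher genus by Galbraith \cite{Gal03}. Fibre products of Artin--Schreier curves were used to obtain curves with many points by van der Geer and van der Vlugt \cite{GV95}.

One would like to know whether maximal curves over fields of non-square order can have arbitrarily large genus, and whether a given genus occurs for infinitely many such fields. We do not settle these questions, but we prove a partial result on each. The Fermat sextic, of genus $10$, is maximal over infinitely many prime fields (Theorem~\ref{th:fermat}). Moreover, there are curves of unbounded genus over fields of non-square order which miss \eqref{eq:bound} by less than $gq^{1/3}$ (Proposition~\ref{pr:almost}). Both statements follow quickly from known results on Jacobi sums and on primes in sectors.

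Section~\ref{sc:family} introduces a family of curves containing \eqref{eq:X} and decomposes their Jacobians. Section~\ref{sc:points} counts the points of \eqref{eq:X} over $\FF_{2^7}$. Section~\ref{sc:maximal} determines its Frobenius polynomial and proves the main theorem, and Section~\ref{sc:other} treats the two infinite families. Appendix~\ref{app:table} contains the table of $\FF_{2^7}$ needed to follow the computations.

\section{A family of Artin--Schreier curves and their quotients}\label{sc:family}

Throughout, a curve given by an affine equation means its smooth projective model. In characteristic $2$ we write $\sigma(w)=w^2$ and $\wp(w)=w^2+w$.

Let $r\ge2$, $n=2^r-1$ and $k=\FF_{2^n}$. Let $P=\sum c_iT^i\in\FF_2[T]$ be a primitive polynomial of degree $r$, that is, the minimal polynomial of a generator of $\FF_{2^r}^\times$. Given integers $a,b,c\ge0$ and $\epsilon\in\{0,1\}$, put
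\[
L(z)=\sum_{i=0}^r c_iz^{2^i},\qquad F(x)=x^{2^a}+\frac1{x^{2^b}}+\frac{\epsilon}{(x+1)^{2^c}},
\]
and consider the curve over $\FF_2$
\[
X\colon\ L(z)=F(x).
\]
Its quotients of degree $2$ over the $x$-line will be indexed by the non-zero elements of
\[
U=\{u\in k: P(\sigma^{-1})u=0\}.
\]
For such an element $u$ we define a curve over $k$ by
\begin{equation}\label{eq:Cu}
C_u\colon\ y^2+y=\sigma^{-a}(u)\,x+\frac{\sigma^{-b}(u)}{x}+\frac{\epsilon\,\sigma^{-c}(u)}{x+1}.
\end{equation}
The right-hand side has $2+\epsilon$ poles, all simple, so $C_u$ has genus $1+\epsilon$. The next statement is a case of the construction in \cite{GHS02} and \cite{Gal03}. We include a proof.

\begin{prop}\label{pr:isogeny}
The curve $X$ is absolutely irreducible. The map $x\colon X_k\to\PP^1_k$ is Galois with group $(\ZZ/2\ZZ)^r$, totally ramified over the poles of $F$ and unramified elsewhere. For every non-zero $u\in U$ there is an isogeny over $k$
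\[
\Jac(X_k)\sim\Jac(C_u)^n.
\]
In particular $X$ has genus $(1+\epsilon)n$.
\end{prop}

\begin{proof}
By the normal basis theorem $k\cong\FF_2[T]/(T^n-1)$, with $T$ acting as $\sigma$. The polynomial $T^n-1$ is squarefree and is divisible by $P$ and by its reciprocal. Hence the kernel of $L=P(\sigma)$ on $k$ and the space $U$ both have $2^r$ elements. Since $P$ is primitive, $\sigma$ permutes the $n$ non-zero elements of $U$ transitively.

Let $z$ be a root of $L(z)=F(x)$. For $u\in U$ we have
\[
uL(z)\equiv\Big(\sum_i c_i\,\sigma^{-i}(u)\Big)z=0 \pmod{\wp(k[z])},
\]
so the equation $y^2+y=uF(x)$ has a solution in $k(x,z)$. Modulo $\wp(k(x))$, the function $uF(x)$ is the right-hand side of \eqref{eq:Cu}. For $u\ne0$ the latter has a simple pole, so it is not in $\wp(\bar k(x))$. By Artin--Schreier theory, the compositum of the function fields of the $C_u$ has degree $2^r$ over $k(x)$, and keeps this degree over $\bar k(x)$. As $L$ has degree $2^r$, this compositum is $k(x,z)$.

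Thus $X$ is absolutely irreducible, the Galois group is $(\ZZ/2\ZZ)^r$, and the $C_u$ are all the intermediate double covers of $\PP^1$. Each of them is ramified exactly over the poles of $F$. So the inertia group at a pole lies in no subgroup of index $2$, and the other inertia groups are trivial.

Decomposing the Jacobian according to the characters of the Galois group gives
\[
\Jac(X_k)\sim\prod_{u\in U,\ u\neq0}\Jac(C_u).
\]
Finally, the relative Frobenius map $C_u\to C_{u^2}$ induces an isogeny of Jacobians over $k$. By transitivity, all the factors are isogenous.
\end{proof}

\section{Counting the points over \texorpdfstring{$\FF_{2^7}$}{F128}}\label{sc:points}

In this section and the next, $X$ is the curve \eqref{eq:X}. It corresponds to
\[
P=T^3+T+1,\qquad (a,b,c)=(4,3,0),\qquad \epsilon=1,
\]
so it has genus $14$ and $k=\FF_{2^7}$. We write
\[
k=\FF_2(\alpha),\quad \alpha^7=\alpha+1,\qquad\qquad \FF_8=\FF_2(\beta),\quad \beta^3=\beta+1.
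\]
The powers of $\alpha$ are listed in Appendix~\ref{app:table}.

\begin{prop}\label{pr:227}
We have $\#X(k)=227$.
\end{prop}

\begin{proof}
By Proposition~\ref{pr:isogeny} there is one rational point over each of $0,1,\infty$. Over any other $x\in k$ there are $8$ rational points if $F(x)\in L(k)$, and none otherwise.

To recognize $L(k)$, define an $\FF_2$-linear surjection $\phi\colon k\to\FF_8$ by
\[
\begin{array}{c|ccccccc}
w&1&\alpha&\alpha^2&\alpha^3&\alpha^4&\alpha^5&\alpha^6\\ \hline
\phi(w)&0&\beta^2&\beta^3&1&\beta^4&\beta^4&\beta
\end{array}
\]
Using $\alpha^8=\alpha^2+\alpha$, $\alpha^{10}=\alpha^4+\alpha^3$ and $\alpha^{12}=\alpha^6+\alpha^5$, one checks on this basis that $\phi(w^2)=\beta\phi(w)$. It follows that $\phi\circ L=0$. Both $L(k)$ and $\ker\phi$ have $16$ elements, so they are equal. For $x\in k\setminus\FF_2$ put
\[
\Phi(x)=\Big(\phi(x),\ \phi\big(\tfrac1x\big),\ \phi\big(\tfrac1{x+1}\big)\Big)\in\FF_8^3 .
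\]
Then $F(x)\in L(k)$ if and only if $\Phi(x)$ lies on the plane
\[
H\colon\ \beta^4v_1+\beta^3v_2+v_3=0.
\]

The group $G=\mathrm{PGL}_2(\FF_2)\times\langle\sigma\rangle$, of order $42$, acts on the $126$ elements of $k\setminus\FF_2$, all of which have degree $7$ over $\FF_2$. The action is free. Indeed, if $(\gamma,\sigma^i)$ fixes $x$, then so does its sixth power $\sigma^{6i}$, whence $7\mid i$; and the fixed points of an element $\gamma\neq1$ have degree at most $2$. So there are three orbits.

The map $\sigma$ multiplies $\Phi$ by $\beta$. Since $\phi(1)=0$, the map $x\mapsto x+1$ exchanges the last two coordinates of $\Phi$, and $x\mapsto 1/x$ exchanges the first two. Thus $\mathrm{PGL}_2(\FF_2)\cong S_3$ acts by permuting the coordinates. We compute three values:
\[
\begin{array}{c|c|c|c|c|c}
x&1/x&1/(x+1)&\Phi(x)&\text{rearrangements on }H&\text{permutations}\\ \hline
\alpha&\alpha^{126}&\alpha^{120}&(\beta^2,\beta,\beta^2)&(\beta^2,\beta^2,\beta)&2\\
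\alpha^5&\alpha^{122}&\alpha^{73}&(\beta^4,0,1)&(0,\beta^4,1),\ (1,0,\beta^4)&2\\
\alpha^9&\alpha^{118}&\alpha^{37}&(\beta,\beta,\beta^2)&\text{none}&0
\end{array}
\]
The last column counts the elements of $S_3$ that send $\Phi(x)$ into $H$. No two of the three triples agree up to permutation and scaling, so $\alpha,\alpha^5,\alpha^9$ represent the three orbits. Hence $F(x)\in L(k)$ for exactly $7\cdot(2+2+0)=28$ values of $x$, and $\#X(k)=3+8\cdot28=227$.
\end{proof}

The element $u=\alpha^{49}$ satisfies $u^8+u^4+u=\alpha^{11}+\alpha^{69}+\alpha^{49}=0$, so it lies in $U$. The corresponding curve of genus $2$ is
\begin{equation}\label{eq:C}
C\colon\ y^2+y=\alpha^{11}x+\frac{\alpha^{22}}{x}+\frac{\alpha^{49}}{x+1}.
\end{equation}
Let $J$ be its Jacobian. By Weil's theorem, the characteristic polynomial of Frobenius on $J$ is
\[
(T^2-\tau_1T+128)(T^2-\tau_2T+128),
\]
with $\tau_1,\tau_2$ real and $|\tau_i|\le2\sqrt{128}<23$. Propositions~\ref{pr:isogeny} and~\ref{pr:227} give $227=129-7(\tau_1+\tau_2)$, that is,
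\begin{equation}\label{eq:trace}
\tau_1+\tau_2=-14.
\end{equation}

\section{The maximal curve of genus 14}\label{sc:maximal}

We now show that $\tau_1=\tau_2$. Rather than counting points over $\FF_{2^{14}}$, we find a large enough subgroup of $J(k)$.

\subsection{Doubling in the Jacobian}
The substitution $Y=(x^2+x)y$ turns \eqref{eq:C} into
\[
Y^2+hY=f,\qquad h=x^2+x,\qquad f=\alpha^{11}x^5+\alpha^{44}x^3+\alpha^{49}x^2+\alpha^{22}x,
\]
with a single point $\infty$ at infinity. We use the Mumford representation, see \cite{Can87} and \cite{Kob89}. Every element of $J(k)$ is uniquely of the form $[A,B]$, where $A,B\in k[x]$, the polynomial $A$ is monic, $\deg B<\deg A\le2$, and $A$ divides $B^2+hB+f$. Here $[A,B]$ is the class of the divisor cut out by $A(x)=0$, $Y=B(x)$, minus $(\deg A)\infty$. Its opposite is $[A,(B+h)\bmod A]$. On this curve Cantor's doubling algorithm takes the following form.

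\begin{lem}\label{lem:double}
Let $[A,B]\in J(k)$, with $A=x^2+a_1x+a_0$ coprime to $h$. Define $t=t_1x+t_0$ and $s=s_1x+s_0$ by
\[
t(0)=\frac{B(0)^2}{A(0)^2},\qquad t(1)=\frac{B(1)^2}{A(1)^2},\qquad s_1=\alpha^{11}+t_1,\qquad s_0=s_1(1+a_1)+t_0 .
\]
If $s_1\ne0$, then $2[A,B]=[A',B']$, where
\[
A'=(s^2+t)/s_1^2,\qquad B'=(B+sA+h)\bmod A'.
\]
\end{lem}

\begin{proof}
Put $K=(B^2+hB+f)/A=\alpha^{11}x^3+\alpha^{11}a_1x^2+\cdots$. As $h$ and $f$ vanish at $0$ and $1$, so does $K+At$. Hence $K+At$ is a multiple of $h$, and its two leading coefficients show that $K+At=hs$. With $\ell=B+sA$ we get
\[
\ell^2+h\ell+f=AK+s^2A^2+hsA=A^2(s^2+t).
\]
The function $Y+\ell$ vanishes at the points of the divisor defining $[A,B]$. It does not vanish at their images under the hyperelliptic involution, because $A$ is coprime to $h$. Its divisor therefore gives $2[A,B]+[A',\ell\bmod A']=0$.
\end{proof}

\subsection{A point of order 136}

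\begin{prop}\label{pr:272}
The order of $J(k)$ is divisible by $272$.
\end{prop}

\begin{proof}
The point $Q=(x,Y)=(\alpha^{39},\alpha^{15})$ lies on $C$, and the tangent line there is $Y=\alpha^{26}x+\alpha^{98}$. So the class $D$ of $Q-\infty$ satisfies
\[
2D=[x^2+\alpha^{78},\ \alpha^{26}x+\alpha^{98}].
\]
We apply Lemma~\ref{lem:double} six times. The table below lists $mD=[x^2+a_1x+a_0,\ b_1x+b_0]$, together with the coefficients of $t$ and $s$ that lead to the next row. An entry $e$ stands for $\alpha^e$, and the dash stands for $0$.
\[
\begin{array}{r||r|r||r|r||r|r||r|r}
m&a_1&a_0&b_1&b_0&t_1&t_0&s_1&s_0\\ \hline
2&-&78&26&98&19&40&67&106\\
4&12&101&50&52&126&29&124&81\\
8&5&34&66&97&93&126&34&19\\
16&25&31&84&5&20&75&101&103\\
32&72&28&75&118&3&53&59&123\\
64&12&89&50&66&23&81&9&99\\
128&5&34&52&37&&&&
\end{array}
\]
The rows $m=8$ and $m=128$ have the same polynomial $A=x^2+\alpha^5x+\alpha^{34}$, and
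\[
(\alpha^{66}x+\alpha^{97})+(\alpha^{52}x+\alpha^{37})=(1+\alpha^5)x+\alpha^{34}=h+A.
\]
Thus $128D=-8D$, so $136D=0$. Clearly $8D\ne0$. Also $68D\neq0$, because the rows $m=4$ and $m=64$ have different polynomials $A$. Hence $D$ has order $136=8\cdot17$.

The classes of $(0,0)-\infty$ and $(1,0)-\infty$ are distinct and have order $2$. So the Sylow $2$-subgroup of $J(k)$ is not cyclic. Since it contains an element of order $8$, its order is at least $16$.
\end{proof}

\subsection{Maximality}

\begin{thm}\label{th:main}
The curve
\[
X\colon\ z^8+z^2+z=x^{16}+\frac1{x^8}+\frac1{x+1}
\]
has genus $14$, and the characteristic polynomial of Frobenius on its Jacobian over $\FF_{2^7}$ is $(T^2+7T+128)^{14}$. For $q=2^{35}$ we have
\[
\#X(\FF_q)=q+1+14\lfloor2\sqrt q\rfloor=34\,364\,928\,547 .
\]
In particular, this is the largest number of points on a curve of genus $14$ over $\FF_{2^{35}}$.
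\end{thm}

\begin{proof}
By \eqref{eq:trace} we can write $\tau_1=-7-\sqrt d$ and $\tau_2=-7+\sqrt d$ with $d\ge0$, and $|\tau_1|<23$ gives $d<256$. On the other hand
\[
\#J(k)=(129-\tau_1)(129-\tau_2)=136^2-d=68\cdot272-d .
\]
By Proposition~\ref{pr:272}, $d$ is an integer divisible by $272$. Hence $d=0$, and Proposition~\ref{pr:isogeny} gives the first assertion.

Let $\pi,\bar\pi$ be the roots of $T^2+7T+128$. Then
\[
\pi^5+\bar\pi^5=(-7)^5-5\cdot128\cdot(-7)^3+5\cdot128^2\cdot(-7)=-370727,
\]
so $\#X(\FF_q)=q+1+14\cdot370727$. Finally
\[
4q-370727^2=444943
\]
lies strictly between $0$ and $2\cdot370727+1$. Therefore $\lfloor2\sqrt q\rfloor=370727$.
\end{proof}

\section{Other maximal and almost maximal curves}\label{sc:other}

Theorem~\ref{th:main}, like the examples of \cite{DLMS26}, concerns a single field. Complex multiplication gives access to infinitely many. James and Pollack \cite{JP17} showed that an elliptic curve over $\QQ$ with complex multiplication is maximal modulo infinitely many primes. We apply their argument to the Fermat sextic, whose Jacobian is geometrically isogenous to the tenth power of such a curve, see \cite{Bea14}.

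Let $\mathcal O=\ZZ[e^{2\pi i/6}]$. We use two known results.

\begin{itemize}
\item Let $\varpi\in\mathcal O$ have prime norm $p$ and satisfy $\varpi\equiv1\pmod{36}$. Let $\chi$ be the sextic residue character of $\mathcal O/\varpi=\FF_p$, and note that $\chi(-1)=1$. For $a,b\in\ZZ/6\ZZ$ with $a,b,a+b\ne0$, put
\[
j_{a,b}=-\sum_{x\in\FF_p\setminus\{0,1\}}\chi^a(x)\chi^b(1-x).
\]
Weil \cite{Wei52} proved that these sums define Hecke characters modulo $36$, so that $j_{a,b}=\varpi^e\bar\varpi^{e'}$ for some integers $e,e'$. Since $j_{a,b}$ is an algebraic integer of absolute value $\sqrt p$, we get
\begin{equation}\label{eq:jacobi}
j_{a,b}\in\{\varpi,\bar\varpi\}.
\end{equation}
\item Fix $\kappa>0$ and an invertible residue class modulo a non-zero element of $\mathcal O$. For large $M$, this class contains $\gg M^{3/4}/\log M$ elements $\varpi$ with prime norm in $(M,2M]$ and $|\arg(-\varpi)|<\kappa M^{-1/4}$. This is a weak form of the theorem of Maknys on primes in sectors \cite{Mak83}, as stated and used in \cite{JP17}.
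\end{itemize}

Let $\mathcal P$ be the set of primes of the form $p=\varpi\bar\varpi$, with $\varpi\equiv1\pmod{36}$ and $\varpi+\bar\varpi=-\lfloor2\sqrt p\rfloor$.

\begin{thm}\label{th:fermat}
The set $\mathcal P$ contains $\gg M^{3/4}/\log M$ primes up to $M$, for large $M$. For every $p\in\mathcal P$, the curve $x^6+y^6=1$, of genus $10$, is maximal over $\FF_p$.
\end{thm}

\begin{proof}
Apply the second result above to the class of $1$ modulo $36$, with $\kappa=1/2$. If $\varpi$ is one of the elements it provides, $p$ is its norm and $\theta=\arg(-\varpi)$, then
\[
0\le 2\sqrt p+\varpi+\bar\varpi=2\sqrt p\,(1-\cos\theta)\le\sqrt p\,\theta^2<1 .
\]
Hence $p\in\mathcal P$. Each prime is the norm of at most $12$ elements, so the first assertion follows.

For $p\in\mathcal P$ the curve has $p+1-\sum j_{a,b}$ points over $\FF_p$, where the sum runs over the $20$ pairs $(a,b)$ above, see \cite[Chapter~8]{IR90}. The pairs $(a,b)$ and $(-a,-b)$ give complex conjugate sums. By \eqref{eq:jacobi}, the number of points is $p+1-10(\varpi+\bar\varpi)=p+1+10\lfloor2\sqrt p\rfloor$.
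\end{proof}

The same primes give curves of unbounded genus that come close to the bound.

\begin{prop}\label{pr:almost}
Let $p\in\mathcal P$ and $q=p^3$. The curve $Z\colon y^p-y=x^3$ has genus $g=p-1$, and
\[
\#Z(\FF_q)=q+1+gp\lfloor2\sqrt p\rfloor>q+1+g\lfloor2\sqrt q\rfloor-gq^{1/3}.
\]
\end{prop}

\begin{proof}
The cover $x\colon Z\to\PP^1$ is totally ramified at infinity, where $x^3$ has a pole of order $3$, and is unramified elsewhere. So $g=(p-1)(3-1)/2$.

Let $G(\rho,\psi)$ denote the Gauss sum over $\FF_p$ attached to a multiplicative character $\rho$ and an additive character $\psi$. The cubic characters of $\FF_q$ factor through the norm to $\FF_p$. Counting points with characters and applying the Hasse--Davenport relation \cite[Chapter~11]{IR90}, we find
\[
\#Z(\FF_q)=q+1+\sum_{\psi\ne1}\big(G(\chi^2,\psi)^3+G(\chi^4,\psi)^3\big).
\]
We have $G(\chi^2,\psi)^3=-p\,j_{2,2}$ and $G(\chi^4,\psi)^3=-p\,j_{4,4}$, see \cite[Chapter~8]{IR90}. By \eqref{eq:jacobi}, each of the $p-1$ summands equals $-p(\varpi+\bar\varpi)=p\lfloor2\sqrt p\rfloor$. The inequality follows from $p\lfloor2\sqrt p\rfloor>2\sqrt q-p$.
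\end{proof}

Equality in \eqref{eq:bound} forces the Frobenius polynomial to be $(T^2+\lfloor2\sqrt q\rfloor T+q)^g$, see \cite{Ser20}. Taking $\epsilon=0$ in Proposition~\ref{pr:isogeny} gives, in every genus $g=2^r-1$ with $r\ge2$, a curve over a field of non-square order whose Frobenius polynomial is the $g$-th power of a quadratic. We cannot control the trace of this quadratic, and we do not know whether any maximal curve over a field of non-square order has genus larger than $14$.

\appendix

\section{Table of the powers of \texorpdfstring{$\alpha$}{alpha}}\label{app:table}

We encode $\sum_{i=0}^6e_i\alpha^i$, with $e_i\in\{0,1\}$, as the integer $\sum e_i2^i$. Addition in $\FF_{2^7}$ is then bitwise addition modulo $2$. The entry in row $m$ and column $j$ is $\alpha^{m+j}$.
{\small
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{r|rrrrrrrrrrrrrrrr}
&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
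0&1&2&4&8&16&32&64&3&6&12&24&48&96&67&5&10\\
16&20&40&80&35&70&15&30&60&120&115&101&73&17&34&68&11\\
32&22&44&88&51&102&79&29&58&116&107&85&41&82&39&78&31\\
48&62&124&123&117&105&81&33&66&7&14&28&56&112&99&69&9\\
64&18&36&72&19&38&76&27&54&108&91&53&106&87&45&90&55\\
80&110&95&61&122&119&109&89&49&98&71&13&26&52&104&83&37\\
96&74&23&46&92&59&118&111&93&57&114&103&77&25&50&100&75\\
112&21&42&84&43&86&47&94&63&126&127&125&121&113&97&65&1
\end{array}
\]
}

\end{document}
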